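\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Riemann zeta function and large level spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tail of the nearest-neighbor distribution of the Riemann zeros is derived from the Conrey--Snaith correlation functions. For spacings up to the order of $\sqrt{\ln E}$ mean spacings it equals the GUE tail multiplied by an explicit Euler product, so that at this scale the primes change the leading term. The calculation is rigorous. Its application to the zeros themselves assumes the correlation conjecture in a uniform form.
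\end{abstract}

\section{Introduction}

Random matrix theory is expected to describe the Riemann zeros at infinite height \cite{Montgomery,Odlyzko}, while prime numbers govern the approach to this limit. Bogomolny's review \cite{review} presents two formulae for this approach. The first is the Bogomolny--Keating two-point function \cite{BK96}. The second, obtained heuristically by Bogomolny, Bohigas, Leboeuf and Monastra \cite{BBLM}, gives the nearest-neighbor distribution at height $E$:
\begin{equation}
p(s)\approx p_0(s)+\frac{p_1(\alpha s)}{N_{\rm eff}^2},\qquad
N_{\rm eff}=\frac{L}{\sqrt{12\beta}},\qquad \alpha=1+\frac{\delta}{\beta L},\qquad L=\ln\frac{E}{2\pi}.
\label{old}
\end{equation}
Here $p_0$ is the spacing density of the Gaussian unitary ensemble (GUE), and $p_1/N^2$ is the first correction to it for $N\times N$ random unitary matrices (CUE$_N$). In terms of the Stieltjes constants $\gamma_0,\gamma_1$,
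\begin{equation}
\beta=\gamma_0^2+2\gamma_1+\sum_p\frac{\ln^2p}{(p-1)^2},\qquad \delta=\sum_p\frac{\ln^3p}{(p-1)^2}.
\end{equation}
Later work has characterized $p_1$ analytically and treated other local statistics \cite{FM,BFM,FS,Nishigaki}. In all of it $s$ is fixed, so the primes contribute a vanishing correction.

The largest spacings are expected to have $s$ of order $\sqrt L$. The existing prediction for them is taken directly from random matrices, whose extreme gaps were studied by Ben Arous and Bourgade \cite{BB} and by Feng and Wei \cite{FW}. Farmer \cite{Farmer} has suggested that the largest gaps between zeros may be smaller than this prediction. To our knowledge no formula containing the primes has been given at this scale.

We find that, from a fixed large $s$ up to any constant multiple of $\sqrt L$, Eq.~(\ref{old}) is to be replaced by
\begin{equation}
p(s)=p_0(s)\left[a(u)+O\!\left(\frac{s^2}{L^2}\right)\right],\qquad u=\frac{\pi^2s^2}{4L},
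\label{new}
\end{equation}
where
\begin{equation}
a(u)=\e^{-(\gamma_0^2+2\gamma_1)u^2}\prod_p \exp\left(-\frac{u^2p\ln^2p}{(p-1)^2}\right)
\int_0^{2\pi}\exp\left(2u\ln p\;{\rm Re}\,\frac{1}{\sqrt p\,\e^{\ii\theta}-1}\right)\frac{\dd\theta}{2\pi}.
\label{a}
\end{equation}
This factor sums the dominant part of the corrections of every order in $1/L$. The constants $-\beta$ and $\delta$ turn out to be the first two non-zero Taylor coefficients of $\ln a$.

In Section~\ref{s:corr} we recall the $n$-point functions of Conrey and Snaith \cite{CS}, who named the nearest-neighbor distribution as an intended application. We also state there the conjecture which links these functions to the zeros. In Sections~\ref{s:av} and \ref{s:det} they are written, for every $n$, as averages of determinants. The idea comes from Bogomolny and Keating \cite{BK13}, who proposed such an average heuristically and evaluated it for $n=2,3$.

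Section~\ref{s:sine} contains the required estimates for Fredholm determinants. In Section~\ref{s:nn} the precise form of (\ref{new}), Theorem~\ref{t1}, is proved. It concerns the explicit Conrey--Snaith functions and uses no conjecture. In Section~\ref{s:a} it is shown that $a(u)<1$ for all $u>0$ and that no effective matrix size reproduces $a$. In Sections~\ref{s:gaps} and \ref{s:primes} we obtain, conditionally, the number of large gaps between zeros and the distribution of the phases $p^{-\ii E}$ inside them.

\section{Correlation functions}\label{s:corr}

Let $A,B,\tilde A,\tilde B$ be finite lists of small complex numbers with $|\tilde A|=|A|$ and $|\tilde B|=|B|$. For a function $f$ put
\[
Z_f=\frac{f(A+B)\,f(\tilde A+\tilde B)}{f(A+\tilde B)\,f(\tilde A+B)},\qquad f(A+B)=\prod_{x\in A,\;y\in B}f(x+y).
\]
With $\zeta_p(x,\theta)=(1-\e^{\ii\theta}p^{-1/2-x})^{-1}$ define
\begin{equation}
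\mathcal Z(A,B;\tilde A,\tilde B)=Z_{\zeta(1+x)}\prod_p Z_{1-p^{-1-x}}\int_0^{2\pi}
\frac{\prod_{A}\zeta_p(x,\theta)\prod_{B}\zeta_p(x,-\theta)}{\prod_{\tilde A}\zeta_p(x,\theta)\prod_{\tilde B}\zeta_p(x,-\theta)}\,\frac{\dd\theta}{2\pi}.
\label{Z}
\end{equation}
The ratios conjecture \cite{CFZ} concerns the product $\prod_A\zeta(\frac12+\ii E+x)\prod_B\zeta(\frac12-\ii E+x)$ divided by the same product over $\tilde A,\tilde B$. It predicts that the mean of this ratio near height $E$ is
\begin{equation}
\mathcal R=\sum_{\substack{A'\subset A,\;B'\subset B\\ |A'|=|B'|}}\e^{-L(\sum_{A'}x+\sum_{B'}x)}\,
\mathcal Z\big((A\setminus A')\cup(-B'),\,(B\setminus B')\cup(-A');\tilde A,\tilde B\big).
\label{ratios}
\end{equation}
Let $J(A;B)$ be obtained by differentiating $\mathcal R$ once in every element of $A$ and $B$ and then setting $\tilde A=A$, $\tilde B=B$. At distinct real points the Conrey--Snaith correlation function \cite{CS} is
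\begin{equation}
R_n(x_1,\dots,x_n;L)=\frac1{(2\pi)^n}\sum_{I_+\sqcup I_-\sqcup I_0=\{1,\dots,n\}}L^{|I_0|}\,
J\big(\{\ii x_j\}_{j\in I_+};\{-\ii x_j\}_{j\in I_-}\big).
\label{Rn}
\end{equation}
For $n=2$ this is the Bogomolny--Keating formula. We take (\ref{Rn}) as a definition and put
\[
M_n(\ell,L)=\frac1{n!}\int_{[-\ell/2,\ell/2]^n}R_n(x;L)\,\dd x,\qquad M_0=1.
\]

Let $E_1\le E_2\le\dots$ be the positive ordinates of the zeros, and let $\mathcal N(E,\ell)$ count those within distance $\ell/2$ of $E$. Their mean density is $\bar d(E)=L_E/2\pi$, where $L_E=\ln(E/2\pi)$. For $0<\eta<1/2$ consider the following statement.

\medskip\noindent{\bf Hypothesis H$(\eta)$.} {\it For each fixed $\lambda$, uniformly in $n\le\lambda\sqrt{\ln T}$ and $0<\ell\le\lambda/\sqrt{\ln T}$,}
\begin{equation}
\int_T^{2T}\binom{\mathcal N(E,\ell)}{n}\dd E=\int_T^{2T}M_n(\ell,L_E)\,\dd E+O(T^{1-\eta}).
\label{H}
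\end{equation}
This hypothesis is unproved. It allows a larger error than the square-root one expected in \cite{review,CS}. On the other hand it asks for more than \cite{CS}, where $n$ is fixed and the test functions are analytic. Note that the integrand on the left is at most $T^{o(1)}$ in the whole range, since $\mathcal N=O(\ln T)$. Uniform Hardy--Littlewood conjectures play the same role for gaps between primes \cite{Gallagher,BFT}. The hypothesis is not used before Section~\ref{s:gaps}.

\section{Average over primes}\label{s:av}

The first step is to separate the arithmetic part of (\ref{Z}) in a form which does not depend on the number of shifts. Throughout, $C$ denotes a constant which may change from line to line.

Let $\mu=(\mu_j^\pm)_{j\ge1}$ have finite norm $\|\mu\|=\sup 8^j|\mu_j^\pm|$. For $f=\sum f_jx^j$ write $\mu^\pm(f)=\sum_{j\ge1}\mu_j^\pm f_j$. Put
\[
v_{p,l}^\pm=\frac{\mu^\pm(p^{-lx})}{l\,p^{l/2}},\qquad \ln\big(x\zeta(1+x)\big)=\sum_{j\ge1}b_jx^j\quad(|x|<3),
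\]
and define
\begin{align}
\Phi(\mu)&=\exp\Bigg(\sum_{j,j'\ge1}\binom{j+j'}{j}b_{j+j'}\,\mu_j^+\mu_{j'}^-\Bigg)\prod_p\Phi_p(\mu),\label{Phi}\\
\Phi_p(\mu)&=\exp\Bigg(-\sum_{l\ge1} l\,v_{p,l}^+v_{p,l}^-\Bigg)\int_0^{2\pi}\exp\Bigg(\sum_{l\ge1}\big(v^+_{p,l}\e^{\ii l\theta}+v^-_{p,l}\e^{-\ii l\theta}\big)\Bigg)\frac{\dd\theta}{2\pi}.\notag
\end{align}
If all shifts have modulus at most $1/16$, expansion of the logarithms in (\ref{Z}) gives
\begin{equation}
\mathcal Z=Z_{1/x}\,\Phi(\mu),\qquad \mu_j^+=\sum_Ax^j-\sum_{\tilde A}x^j,\qquad \mu_j^-=\sum_Bx^j-\sum_{\tilde B}x^j.
\label{split}
\end{equation}
Since $\Phi=1$ when $\mu^+=0$ or $\mu^-=0$, the first derivatives of $\Phi$ vanish at the origin.

To bound $\Phi$, set $y=1+\|\mu\|$ and $\rho=p^{-3/8}$. Then $|v^\pm_{p,l}|\le y\rho^l/l$. The Taylor coefficients of $\exp\sum_l v^\pm_{p,l}z^l$ are therefore majorized by those of $(1-\rho z)^{-y}$, and so by those of $(1-y\rho z)^{-1}$. If $y\rho\le1/2$, the two factors of $\Phi_p$ are thus $1\mp v_{p,1}^+v_{p,1}^-+O(y^4\rho^4)$, and $\Phi_p=1+O(y^4\rho^4)$. If $y\rho>1/2$, then trivially $|\Phi_p|\le\exp(Cy^2\rho^2)\le \exp(4Cy^4\rho^4)$. The exponent in (\ref{Phi}) is $O(y^2)$, and $\sum_p\rho^4<\infty$. Hence the product converges uniformly on bounded sets, and
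\begin{equation}
|\Phi(\mu)|\le\exp\big(C(1+\|\mu\|)^4\big).
\label{growth}
\end{equation}

We regard $\Phi$ as the moment generating function of a pair of power series $G^\pm(x)=\sum_{j\ge1}G_j^\pm x^j$. Informally, they are the contribution of the small primes to $\ln\zeta(\frac12\pm\ii E+x)$. Put $\|G\|=\sum_{j,\pm}16^{-j}|G_j^\pm|$. For a holomorphic function $F(G)$ define
\begin{equation}
\av F=\sum_{k\ge0}\av F_k,\qquad
\av F_k=\frac1{k!}\sum_{i_1,\dots,i_k}\partial_{i_1}\cdots\partial_{i_k}\Phi(0)\;\partial_{i_1}\cdots\partial_{i_k}F(0),
\label{bracket}
\end{equation}
where each index $i$ runs over the pairs $(j,\pm)$.

Apply Cauchy's inequality to $\Phi$ along the $k$ coordinate vectors $i_1,\dots,i_k$, normalized to length one, with all radii $k^{-3/4}$. By (\ref{growth}) the derivative of $\Phi$ in (\ref{bracket}) is at most $C^kk^{3k/4}8^{j_1+\dots+j_k}$. In the same way, with radii $r/k$, the derivative of $F$ is at most $(k/r)^k16^{-j_1-\dots-j_k}\sup_{\|G\|\le r}|F|$. Summation over the indices gives, for $k\ge1$ and any $r>0$,
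\begin{equation}
|\av F_k|\le C^kk^{-k/4}\left(\frac kr\right)^k\sup_{\|G\|\le r}|F(G)|.
\label{cauchy}
\end{equation}

Taking $r=k$ shows that (\ref{bracket}) converges uniformly on any family with $|F(G)|\le C\e^{C\|G\|}$. For such families the bracket commutes with integration over parameters, and hence, by Cauchy's formula, with differentiation. Moreover,
\begin{equation}
\av{\e^{\mu^+(G^+)+\mu^-(G^-)}}=\Phi(\mu)\qquad\text{if }\mu_j^\pm=O(16^{-j}).
\label{mgf}
\end{equation}
For finitely supported $\mu$ this is Taylor's formula. The general case follows because the truncations of $\mu$ converge in norm.

The bracket is linear but not positive, as will be seen in Section~\ref{s:a}. This is why estimates for complex $G$ are needed below.

\section{Determinantal form of correlation functions}\label{s:det}

Let $x_1,\dots,x_n$ be distinct points of $(-1/16,1/16)$, and let $z_j,w_j$ be close to $\ii x_j$. Given signs $\epsilon_1,\dots,\epsilon_n$, let $I_\pm=\{j:\epsilon_j=\pm1\}$. Take $A=\{z_j\}_{I_+}$ and $B=\{-z_j\}_{I_-}$, and form $\tilde A,\tilde B$ from the $w_j$ in the same way.

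When $z_j=w_j$ this pair drops out of (\ref{ratios}). Indeed, the terms which exchange $z_j$ contain the factor $1/\zeta(1)=0$, and in the other terms the pair cancels. By the Leibniz rule, (\ref{Rn}) can therefore be written as
\begin{equation}
(2\pi)^nR_n=\partial_{z_1}\cdots\partial_{z_n}\sum_{\epsilon}\epsilon_1\cdots\epsilon_n\,
\e^{\frac L2\sum_j\epsilon_j(z_j-w_j)}\,\mathcal R\,\Big|_{z=w=\ii x}.
\label{leibniz}
\end{equation}

Put $f_\pm(z)=\pm Lz/2+G^\pm(\pm z)$. We claim that
\begin{equation}
\e^{\frac L2\sum_j\epsilon_j(z_j-w_j)}\,\mathcal R=
\av{\det\left[\frac{\e^{f_{\epsilon_j}(z_i)-f_{\epsilon_j}(w_j)}}{z_i-w_j}\right]}\Big/\det\left[\frac1{z_i-w_j}\right].
\label{giambelli}
\end{equation}
Formulae of this shape are known for ratios of characteristic polynomials \cite{BOS,CNN}. To prove (\ref{giambelli}), use the Laplace expansion along the columns $I_+$. Its terms are labelled by sets $I$ of $|I_+|$ rows. By Cauchy's determinant formula, the term $I$ divided by $\det[1/(z_i-w_j)]$ equals
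\[
\frac{\prod_{i\in I,\,j\in I_-}(z_i-w_j)\prod_{j\in I_+,\,i\notin I}(w_j-z_i)}{\prod_{i\in I,\,i'\notin I}(z_i-z_{i'})\prod_{j\in I_+,\,j'\in I_-}(w_j-w_{j'})}
\exp\Bigg(\sum_{i\in I}f_+(z_i)+\sum_{i\notin I}f_-(z_i)-\sum_jf_{\epsilon_j}(w_j)\Bigg).
\]
The fraction is $Z_{1/x}$ for the term of (\ref{ratios}) with $A'=\{z_i\}_{I_+\setminus I}$ and $B'=\{-z_i\}_{I\setminus I_+}$. The part of the exponent proportional to $L$ is $\frac L2\sum\epsilon_j(z_j-w_j)-L(\sum_{A'}x+\sum_{B'}x)$. By (\ref{mgf}) the remaining part averages to the factor $\Phi$ in (\ref{split}). This proves the claim.

Now insert (\ref{giambelli}) into (\ref{leibniz}). By linearity in the columns, the sum over $\epsilon$ is a single determinant with entries
\[
\frac{\e^{f_+(z_i)-f_+(w_j)}-\e^{f_-(z_i)-f_-(w_j)}}{z_i-w_j},
\]
which are regular at $z=w$. The factor $1/\det[1/(z_i-w_j)]$ is $\prod_j(z_j-w_j)$ times a holomorphic function equal to $1$ at $z=w$. So the derivatives in (\ref{leibniz}) just remove this factor. Finally, write $f_\pm=\frac12(f_++f_-)\pm\frac12(f_+-f_-)$. The first half only conjugates the matrix by a diagonal one. The result is
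\begin{equation}
R_n(x_1,\dots,x_n;L)=\av{\det\left[\frac{\sin\frac12\big(L(x_i-x_j)+g(x_i)-g(x_j)\big)}{\pi(x_i-x_j)}\right]_{i,j=1}^n},
\label{det}
\end{equation}
where
\[
g(x)=-\ii\big(G^+(\ii x)-G^-(-\ii x)\big)=\sum_{j\ge1}g_jx^j,\qquad g_1=G_1^++G_1^-.
\]

\section{Generalized sine kernel}\label{s:sine}

Let $\phi$ be bounded and holomorphic in $|z|<2$, with supremum norm $\|\phi\|$. It need not be real on the real axis. On $[-1,1]$ consider
\[
K_\phi(x,y)=\frac{\sin(\phi(x)-\phi(y))}{\pi(x-y)},\qquad \D_n(\phi)=\frac1{n!}\int_{[-1,1]^n}\det[K_\phi(x_i,x_j)]\,\dd x,
\]
and the Fredholm determinant $\D(\phi)=\sum_n(-1)^n\D_n(\phi)$. With $\tau=\pi s/2$, the GUE probability that an interval of $s$ mean spacings is empty is $P_0(s)=\D(\tau z)$, and $p_0=P_0''$. The Dyson--Widom formula, proved in \cite{DIKZ}, reads
\begin{equation}
P_0(s)=\kappa\,\tau^{-1/4}\e^{-\tau^2/2}\big(1+O(1/\tau)\big),\qquad \kappa=2^{1/12}\e^{3\zeta'(-1)}.
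\label{dyson}
\end{equation}

We need two estimates. The first bounds the individual terms. For $y\in[-1,1]$ the maximum principle gives $|K_\phi(x,y)|\le\e^{2\|\phi\|}$ in $|x|<2$. Thus $K_\phi(x,y)=\sum_jx^jk_j(y)$ with $|k_j|\le2^{-j}\e^{2\|\phi\|}$. By the Cauchy--Binet formula and Hadamard's inequality, the $n\times n$ determinant is at most $n^n\e^{2n\|\phi\|}\sum_{j_1<\dots<j_n}2^{-j_1-\dots-j_n}$. Therefore
\begin{equation}
|\D_n(\phi)|\le C^n\,\e^{2n\|\phi\|}\,2^{-n^2/2}.
\label{terms}
\end{equation}

The second estimate describes $\D$ on the convex set
\[
\mathcal U_\tau=\{\phi:\ \|\phi-\tau z\|\le\varepsilon_0\tau\},\qquad\tau\ge\tau_0,
\]
where $\varepsilon_0$ is a small and $\tau_0$ a large absolute constant. When the large part of the phase is real, the asymptotics is due to Gharakhloo, Its and Kozlowski \cite{GIK}, whose method goes back to \cite{DIZ}. We go through that argument to show that it is uniform for complex phases.

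Suppose that $\phi\in\mathcal U_\tau$ and $\D(\phi)\ne0$. By the theory of integrable kernels there is a $2\times2$ matrix $Y(z)$, holomorphic off $[-1,1]$, with $Y(\infty)=1$ and at most logarithmic growth at $\pm1$. Its upper and lower boundary values satisfy
\[
Y_+=Y_-\begin{pmatrix}0&\e^{2\ii\phi}\\-\e^{-2\ii\phi}&2\end{pmatrix}.
\]
We use the exact differential identity \cite{KKMST,GIK}
\begin{equation}
\frac{\dd}{\dd t}\ln\D(\phi+th)\Big|_{t=0}=\frac1{2\pi}\oint_{|z|=3/2}h\;{\rm tr}\,(\sigma_3Y^{-1}Y')\,\dd z,
\label{diff}
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Neither fact depends on $\phi$ being real.

Expand $\phi=\sum c_k(\phi)T_k$ in Chebyshev polynomials. Then $|c_k(\phi)|\le2\cdot3^{-k}\|\phi\|$. The term $c_0$ does not affect the kernel and may be dropped. With $\omega=z+\sqrt{z^2-1}$, $|\omega|>1$, put
\[
\psi=\sum_{k\ge1}c_k\omega^{-k},\qquad \chi=\phi-\psi=\frac12\sum_{k\ge1}c_k(\omega^k-\omega^{-k}).
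\]
Inside the ellipse $|\omega|=2$ the function $\chi/\sqrt{z^2-1}$ is holomorphic and equals $\tau(1+O(\varepsilon_0))$. Since $\psi_++\psi_-=2\phi$, the matrix $S=Y\e^{\ii\psi\sigma_3}$ satisfies
\[
S_+=S_-\begin{pmatrix}0&1\\-1&2\e^{2\ii\chi_+}\end{pmatrix},\qquad |\e^{2\ii\chi_+(x)}|\le\e^{-\tau\sqrt{1-x^2}}.
\]
Without the small entry this jump is $\ii\sigma_2$, which is the jump of $\Pi=\big(\frac{z-1}{z+1}\big)^{\sigma_2/4}$.

Near the endpoints use Hankel functions:
\[
\Psi(\chi)=\begin{pmatrix}H_0^{(1)}(\chi)&H_0^{(2)}(\chi)\\ \chi H_0^{(1)\prime}(\chi)&\chi H_0^{(2)\prime}(\chi)\end{pmatrix}\e^{-\ii\chi\sigma_3},\qquad
\Psi_0(\chi)=\sqrt{\frac2\pi}\,\chi^{-\sigma_3/2}\begin{pmatrix}1&1\\ \ii&-\ii\end{pmatrix}\e^{-\ii\pi\sigma_3/4}.
\]
In the disc $|z-1|\le1/10$ we have $|\arg\chi|\le3\pi/4$ and $\chi_+=\e^{\ii\pi}\chi_-$. The relations
\[
H_0^{(1)}(\e^{\ii\pi}\chi)=-H_0^{(2)}(\chi),\qquad H_0^{(2)}(\e^{\ii\pi}\chi)=H_0^{(1)}(\chi)+2H_0^{(2)}(\chi)
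\]
show that $\Psi$ has exactly the jump of $S$, while $\Psi_0$ has the jump $\ii\sigma_2$. So $\Pi\Psi_0^{-1}$ has no jump. Being $O(|z-1|^{-1/2})$, it is holomorphic in the disc. Thus $\Pi\Psi_0^{-1}\Psi$ has the jump of $S$, logarithmic growth at $1$, and constant non-zero determinant. On the boundary circle it equals $\Pi(1+O(1/\tau))$, because $\Psi=\Psi_0(1+O(1/\chi))$ for $|\arg\chi|\le3\pi/4$. In the disc $|z+1|\le1/10$ the same holds with $\Psi(-\chi)\sigma_1$ and $\Psi_0(-\chi)\sigma_1$.

Divide $S$ on the right by these matrices in the discs and by $\Pi$ outside. The quotient is holomorphic in the discs and tends to $1$ at infinity. Its jumps lie on a fixed contour and are $1+O(1/\tau)$, uniformly in $\phi$. The standard small-norm estimate then gives $S=(1+O(1/\tau))\Pi$ for $|z|\ge5/4$. As ${\rm tr}\,(\sigma_3\Pi^{-1}\Pi')=0$, the trace in (\ref{diff}) is $-2\ii\psi'+O(1/\tau)$. Evaluating the integral in the variable $\omega$, we get
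\[
\frac{\dd}{\dd t}\ln\D(\phi+th)\Big|_{t=0}=-\sum_{k\ge1}k\,c_k(\phi)c_k(h)+O(\|h\|/\tau).
\]
Along a segment in $\mathcal U_\tau$ starting from $\tau z$, where $\D>0$, this derivative stays bounded. Hence $\D$ has no zeros in $\mathcal U_\tau$. Integration gives, for all $\phi_0,\phi_1\in\mathcal U_\tau$,
\begin{equation}
\frac{\D(\phi_1)}{\D(\phi_0)}=\exp\Bigg(-\frac12\sum_{k\ge1}k\big[c_k(\phi_1)^2-c_k(\phi_0)^2\big]+O\Big(\frac{\|\phi_1-\phi_0\|}{\tau}\Big)\Bigg).
\label{ratio}
\end{equation}
In particular $\D((\tau+v/\tau)z)=P_0(s)\,\e^{-v}(1+O(\tau^{-2}))$ for complex $|v|\le1$. By Cauchy's formula, for each fixed $j$,
\begin{equation}
P_0^{(j)}(s)=(-\pi\tau/2)^jP_0(s)\big(1+O(\tau^{-2})\big).
\label{derivs}
\end{equation}

\section{Nearest-neighbor distribution}\label{s:nn}

The probability of an empty interval is obtained from the correlation functions by inclusion--exclusion, and the spacing density is its second derivative. We therefore study the partial sums
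\begin{equation}
P_{L,m}(s)=\sum_{n=0}^m(-1)^nM_n(2\pi s/L,\,L).
\end{equation}
Their terms cancel down to a total of order $\e^{-\tau^2/2}$, so it is not enough to approximate each $R_n$ separately.

Fix $U\ge1$, on which constants may now depend, and let $L$ be large. Assume that
\begin{equation}
\tau=\frac{\pi s}2\ge\tau_0,\qquad u=\frac{\tau^2}{L}\le U,\qquad 100\sqrt{UL}\le m\le200\sqrt{UL}.
\label{range}
\end{equation}
Note that $uL\ge1$. To be able to differentiate, we take a complex $\tau'=\pi s'/2$ with $|\tau'-\tau|\le1/\tau$, and write $u'=\tau'^2/L$. Rescaling the interval to $[-1,1]$ in (\ref{det}) gives
\[
P_{L,m}(s')=\av{F_m},\qquad F_m(G)=\sum_{n\le m}(-1)^n\D_n(\phi_G),\qquad \phi_G=\tau'z+h,\quad h(z)=\tfrac12g(2\tau'z/L).
\]
This formula continues $P_{L,m}$ holomorphically to complex $s'$. We have $\|h\|\le C\tau\|G\|/L$. So there is a constant $\varepsilon_1\in(0,1)$ such that $\phi_G\in\mathcal U_\tau$, and in particular $\|\phi_G\|\le3\tau$, whenever $\|G\|\le\varepsilon_1L$.

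\paragraph{Orders $k>L$.} Take $r=k$ in (\ref{cauchy}). For $\|G\|\le k$ we have $\|\phi_G\|\le C\tau k/L$. Since $m\tau\le200UL$, the bound (\ref{terms}) gives $|F_m|\le C^k$. Hence
\[
\sum_{k>L}|\av{F_m}_k|\le\sum_{k>L}C^kk^{-k/4}=O(\e^{-2UL}).
\]
The same bound holds with $\e^{-u'g_1}$ in place of $F_m$.

\paragraph{Completion of the Fredholm series.} Let $F(G)=\D(\phi_G)$. For $\|G\|\le\varepsilon_1L$, the bound (\ref{terms}) and $m\ge100\tau$ give
\[
|F-F_m|\le\sum_{n>m}C^n\e^{6\tau n}2^{-n^2/2}\le\e^{-m^2/4}.
\]
Apply (\ref{cauchy}) to $F-F_m$ with $r=\varepsilon_1L$ and $k\le L$. Together with the previous step this yields
\begin{equation}
P_{L,m}(s')=\sum_{k\le L}\av F_k+O(\e^{-2UL}).
\label{stable}
\end{equation}
The main term no longer depends on $m$.

\paragraph{Orders $k\le L$.} Since $c_1(z^2)=0$, we have $c_1(h)=\tau'g_1/L+O(\tau^3\|G\|/L^3)$. Also $\sum k|c_k(h)|^2=O(\|h\|^2)=O(u\|G\|^2/L)$. Thus for $\|G\|\le\varepsilon_1L$ the estimate (\ref{ratio}) becomes
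\begin{equation}
\frac{F(G)}{P_0(s')}=\e^{-u'g_1+\vartheta},\qquad|\vartheta|\le\frac CL\big(\|G\|+u\|G\|^2\big).
\label{linear}
\end{equation}
The meaning is simple. The primes change the local density from $L/2\pi$ to $(L+g_1)/2\pi$, and this changes the exponent $\tau^2/2$ by $ug_1$.

Let $W=F/P_0(s')-\e^{-u'g_1}$, and for $1\le k\le L$ choose $r=\varepsilon_1\min(k/u,L)$. On $\|G\|\le r$ we have $|u'g_1|\le Ck$ and $|\vartheta|\le C\min(k,k^2/(uL))$. Therefore $|W|\le C^k/(uL)$ there. Also $k/r\le C\min(1,ku)$, because $1/L\le u\le U$. Now (\ref{cauchy}) gives
\begin{equation}
|\av W_k|\le C^kk^{-k/4}\,\frac{(ku)^{\min(k,2)}}{uL}.
\label{Wk}
\end{equation}
The term $k=0$ vanishes because $W(0)=0$. The term $k=1$ vanishes with the first derivatives of $\Phi$. The remaining terms sum to $O(u/L)$.

\paragraph{The main term.} By (\ref{mgf}), $\av{\e^{-ug_1}}=\Phi(\mu)$ with $\mu_1^\pm=-u$ and all other coordinates zero. For this $\mu$ we have $v^\pm_{p,l}=up^{-l/2}\ln p$. Since $2b_2=-(\gamma_0^2+2\gamma_1)$, formula (\ref{Phi}) reduces to (\ref{a}):
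\begin{equation}
\av{\e^{-ug_1}}=a(u).
\label{laplace}
\end{equation}
In particular $a$ is entire and $a'(0)=0$. As $|u'-u|\le3/L$, it follows that $a(u')=a(u)+O(u/L)$.

By (\ref{ratio}), $|P_0(s')|$ is comparable to $P_0(s)$. By (\ref{dyson}), $P_0(s)\ge\e^{-UL}$, so the errors $O(\e^{-2UL})$ are negligible. Altogether
\[
P_{L,m}(s')-a(u)P_0(s')=O\big(P_0(s)\,u/L\big)\qquad(|\tau'-\tau|\le1/\tau).
\]
By Cauchy's inequality the $j$th derivative of the left side at $s'=s$ is $O(\tau^jP_0(s)u/L)$. Comparison with (\ref{derivs}) completes the proof of the main result.

\begin{theorem}\label{t1}
Fix $U\ge1$ and let $L$ be sufficiently large. Uniformly in the range (\ref{range}),
\begin{equation}
P_{L,m}^{(j)}(s)=P_0^{(j)}(s)\left[a\Big(\frac{\pi^2s^2}{4L}\Big)+O\Big(\frac{s^2}{L^2}\Big)\right],\qquad j=0,1,2.
\end{equation}
A change of $m$ within this range changes $P_{L,m}(s)$ by only $O(\e^{-2UL})$.
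\end{theorem}

The case $j=2$ is formula (\ref{new}).

\section{Arithmetic factor}\label{s:a}

The function $X_p(\theta)=2\,{\rm Re}\,(\sqrt p\,\e^{\ii\theta}-1)^{-1}=\sum_{l\ne0}p^{-|l|/2}\e^{\ii l\theta}$ has mean zero. Its second and third moments are $2/(p-1)$ and $6/(p-1)^2$. Hence
\begin{equation}
\ln a(u)=-\beta u^2+\delta u^3+O(u^4).
\label{taylor}
\end{equation}
In particular $\av{g_1^2}=-2\beta$ is negative.

There is also a bound valid for all real $u$. The first Lebedev--Milin inequality \cite{Duren} states that
\[
\int_0^{2\pi}\Big|\exp\sum_{l\ge1}v_l\e^{\ii l\theta}\Big|^2\frac{\dd\theta}{2\pi}\le\exp\sum_{l\ge1}l|v_l|^2 .
\]
With $v_l=up^{-l/2}\ln p$ it says precisely that each Euler factor in (\ref{a}) is at most one. Therefore
\begin{equation}
0<a(u)\le\e^{-(\gamma_0^2+2\gamma_1)u^2},\qquad \gamma_0^2+2\gamma_1=0.1875\ldots
\label{bound}
\end{equation}
Within the range of Theorem~\ref{t1}, the spacing density is thus asymptotic to the GUE density if and only if $s=o(\sqrt L)$.

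These results can be compared with finite matrices. By \cite{DIKZ}, for large $\tau\le N$ the CUE$_N$ probability of an empty arc of $s$ mean spacings is
\[
\kappa\,\big(\cos(\tau/N)\big)^{N^2}\big(N\sin(\tau/N)\big)^{-1/4}\big(1+O(1/\tau)\big).
\]
For $N=cL$ and fixed $u>0$, its ratio to $P_0(s)$ tends to $\exp(-u^2/(12c^2))$.

The density-matching choice $N=L$ gives $\e^{-u^2/12}$, which by (\ref{bound}) is always larger than $a(u)$. This case also provides a check. If $\zeta(1+x)$ is replaced by its random matrix analogue $1/(1-\e^{-x})$ and the Euler product is omitted, then $2b_2=-1/12$, and (\ref{laplace}) gives the same factor.

The choice $N=N_{\rm eff}$ gives $\e^{-\beta u^2}$, the first term of (\ref{taylor}). Since $\delta\ne0$, no value of $c$ reproduces the function $a$.

One can also extrapolate (\ref{old}) itself to fixed $u$. By the identity $p_1=-(s^2p_0)''/12$ of \cite{FS}, together with (\ref{dyson}) and (\ref{derivs}), this gives the factor $1-\beta u^2\e^{-\delta u/\beta}$. It agrees with $a(u)$ through order $u^3$. For large $u$, however, it returns to $1$, whereas $a(u)$ tends to $0$.

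\section{Large gaps between Riemann zeros}\label{s:gaps}

Now assume H$(\eta)$. Put $L=\ln(T/2\pi)$ and $u=L\ell^2/16$, and suppose that $L\ell\ge8\tau_0$ and $u\le1$. Let
\[
\mathcal G(\ell)=\#\{j:\ T<E_j\le2T,\ E_{j+1}-E_j>\ell\},
\]
and let $V(\ell)$ be the measure of the set of $E\in[T,2T]$ with $\mathcal N(E,\ell)=0$.

For every integer $\mathcal N\ge0$, the Bonferroni inequalities give
\begin{equation}
\Bigg|{\bf 1}_{\mathcal N=0}-\sum_{n\le m}(-1)^n\binom{\mathcal N}n\Bigg|\le\binom{\mathcal N}{m+1}.
\label{bonf}
\end{equation}
Take $U=2$ and $m=\lfloor150\sqrt{2L}\rfloor$. The last statement of Theorem~\ref{t1} shows that $M_{m+1}(\ell,L_E)=O(\e^{-4L})$. Integrating (\ref{bonf}) and using (\ref{H}), we get
\begin{equation}
V(\ell)=\int_T^{2T}P_{L_E,m}\big(\ell\bar d(E)\big)\,\dd E+O(T^{1-\eta}L).
\label{V}
\end{equation}

Gaps between consecutive ordinates are bounded, by the Riemann--von Mangoldt formula. Hence
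\[
V(\ell)=\sum_{T<E_j\le2T}\max(E_{j+1}-E_j-\ell,\,0)+O(1)=\int_\ell^\infty\mathcal G(\ell')\,\dd\ell'+O(1).
\]
As $\mathcal G$ is non-increasing, with $\Delta=L^{-4}$ we have
\[
V(\ell)-V(\ell+\Delta)-O(1)\le\Delta\,\mathcal G(\ell)\le V(\ell-\Delta)-V(\ell)+O(1).
\]
Evaluate both differences by (\ref{V}), which also holds at $\ell\pm\Delta$, and by Theorem~\ref{t1} with $j=1$. By (\ref{derivs}), a change of $\ell$ by at most $\Delta$ multiplies $P_0'$ by $1+O(\tau L\Delta)=1+O(u/L)$. The factor $a$ changes by $O(u/L)$ as $\ell$ and $E$ vary. So $\mathcal G(\ell)$ equals the right side of (\ref{count}) below, up to an additional error $O(T^{1-\eta}L^5)$. By (\ref{dyson}) and (\ref{derivs}) the main term is $T^{1-u/2+o(1)}$. The additional error is therefore negligible when $u$ stays below $2\eta$.

For fixed $u$ the main term can be evaluated. With $\tau_E=L_E\ell/4$,
\[
\bar d\,|P_0'(\ell\bar d)|\sim\tfrac14\kappa L\,\tau_E^{3/4}\e^{-\tau_E^2/2},\qquad \tau_E^2/2=uL/2+u\ln(E/T)+O(1/L).
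\]
We have proved the following statement.

\begin{theorem}\label{t2}
Assume H$(\eta)$ and fix $\varepsilon>0$. Uniformly for $L\ell\ge8\tau_0$ and $u=L\ell^2/16\le2\eta-\varepsilon$,
\begin{equation}
\mathcal G(\ell)=\Big[a(u)+O\Big(\frac uL\Big)\Big]\int_T^{2T}\bar d(E)\int_{\ell\bar d(E)}^\infty p_0(s)\,\dd s\,\dd E .
\label{count}
\end{equation}
For fixed $0<u<2\eta$, as $T\to\infty$,
\begin{equation}
\mathcal G\big(4\sqrt{u/L}\big)\sim a(u)\,\frac{\kappa\,u^{3/8}}4\,\frac{2^{1-u}-1}{1-u}\;T\Big(\frac T{2\pi}\Big)^{-u/2}L^{11/8}.
\label{explicit}
\end{equation}
In particular $\limsup_{j\to\infty}(E_{j+1}-E_j)\sqrt{\ln E_j}\ge\sqrt{32\eta}$.
\end{theorem}

Like the Keating--Snaith formula for moments \cite{KS}, Eq.~(\ref{explicit}) is a random matrix factor times an Euler product.

The very largest gap $\ell_{\max}$ in $[T,2T]$ should correspond to $u=2$, which gives the constant $\sqrt{32}$ conjectured in \cite{BB}. This value is covered by Theorem~\ref{t1} but not by Theorem~\ref{t2}. If (\ref{explicit}) persists there, and extreme gaps occur independently as they do for CUE$_N$ \cite{FW}, then for a randomly chosen large $T$
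\begin{equation}
{\rm Prob}\Big(\frac{L^2\ell_{\max}^2}{32}-L-\frac{11}8\ln L\le y\Big)\approx\exp\big(-2^{-5/8}\pi\kappa\,a(2)\,\e^{-y}\ln2\big).
\label{gumbel}
\end{equation}
We state (\ref{gumbel}) only as a conjecture. By (\ref{bound}) we have $a(2)<1/2$, so it predicts fewer than half as many extreme gaps as the GUE.

\section{Primes inside a large gap}\label{s:primes}

The integrands in (\ref{a}) have a direct meaning. Let $q=\prod p^{k_p}$ be a fixed positive rational number. The twisted form of H$(\eta)$ is the statement (\ref{H}) with two changes. The factor $q^{-\ii E}$ is inserted on the left. The factor $\e^{\ii k_p\theta}$ is inserted in the $p$th integral of (\ref{Z}), so that $M_0=0$ for $q\neq1$. Assume this twisted form for every $q$.

Only finitely many factors $\Phi_p$ are affected, so (\ref{growth}), (\ref{cauchy}) and (\ref{det}) remain valid. The first derivatives of $\Phi$ need no longer vanish, but (\ref{Wk}) bounds the term $k=1$ by $O(1/L)$. Section~\ref{s:nn} thus shows that the twisted sum $P_{L,m}(s)$ equals $P_0(s)[a_q(u)+O(1/L)]$. Here $a_q$ is (\ref{a}) with $\e^{\ii k_p\theta}$ inserted in the $p$th integral.

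Since $|q^{-\ii E}|=1$, the error in (\ref{bonf}) is estimated as before. Therefore the mean of $q^{-\ii E}$ over the set $\mathcal N(E,\ell)=0$ tends to $a_q(u)/a(u)$. These limits are the Fourier coefficients of a product measure, and Weyl's criterion gives the following.

\begin{theorem}\label{t3}
Assume the twisted form of H$(\eta)$ and fix $0<u<2\eta$. Choose $E$ uniformly among the points of $[T,2T]$ with $\mathcal N(E,4\sqrt{u/L})=0$. As $T\to\infty$, any finite set of the phases $p^{-\ii E}=\e^{\ii\theta_p}$ becomes independent, and $\theta_p$ has limiting density proportional to
\[
\exp\left(2u\ln p\;{\rm Re}\,\frac1{\sqrt p\,\e^{\ii\theta}-1}\right).
\]
\end{theorem}

This density has its maximum at $\theta=0$. Large gaps thus favor the heights at which the Euler factors of $\zeta(\frac12+\ii E)$ are largest.

\section{Conclusion}

\begin{itemize}
\item For large spacings up to any constant multiple of $\sqrt{\ln E}$, the Conrey--Snaith correlation functions give the GUE spacing density multiplied by the Euler product (\ref{a}). This is proved without any conjecture.
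\item The effective matrix size and the rescaling in (\ref{old}) correspond to the first two terms of $\ln a(u)$. No effective matrix size gives the whole function.
\item Under H$(\eta)$, the number of gaps of size $4\sqrt{u/\ln E}$ or more, $0<u<2\eta$, is smaller than the GUE prediction by the factor $a(u)<1$. Under the twisted hypothesis the prime phases in these gaps are biased in an explicit way.
\item The two hypotheses, and the law (\ref{gumbel}) for the largest gap, remain conjectures.
\end{itemize}

\end{document}
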